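\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\cN{\mathcal N}
\newcommand\Om{\overline\Omega}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\curl{curl}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}

\title{Uniqueness for the Anisotropic Calder\'on Problem\\ with Exterior Magnetic Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

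\begin{abstract}
Voltage and current measurements on the surface of a body determine an anisotropic conductivity only up to a change of variables. We show that in three dimensions this ambiguity generically disappears once the magnetic field of the same steady currents is recorded on an open set outside the body. For an open and dense set of smooth conductivities, these data determine the whole tensor among all smooth conductivities. Uniqueness can fail only in the presence of an explicit geometric obstruction, and there are examples in which it does.
\end{abstract}

\section{Introduction}

Let a steady current flow through a bounded body $\Omega\subset\RR^3$ whose conductivity $\gamma$ is an unknown smooth field of positive definite matrices. We may impose any voltage on $\partial\Omega$ and measure the resulting current through the boundary. Calder\'on's problem~\cite{Cal} is to find $\gamma$ from these data. Sylvester and Uhlmann~\cite{SU} proved uniqueness for scalar $\gamma$. For matrix conductivities, such as those of muscle or layered rock, Tartar observed that uniqueness fails (see~\cite{KV}): any diffeomorphism of $\Om$ that fixes the boundary transforms $\gamma$ into a conductivity with the same data.

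This is now known to be the only ambiguity. The real-analytic case is due to Lee, Lassas and Uhlmann~\cite{LeeU,LU}. The smooth case was settled recently by OpenAI~\cite{OAI}, and the proof has been simplified and extended by C\^arstea, Feizmohammadi, Krupchyk and Uhlmann~\cite{CFKU}. These theorems recover an abstract Riemannian manifold. They leave three arbitrary functions undetermined, and so cannot say where in the body a given feature lies. To recover the tensor itself, earlier work has assumed a special structure, such as a known conformal class~\cite{Lio} or piecewise constant or polynomial entries~\cite{AdHG,Car}, or has used measurements in the interior~\cite{BGM}.

The same experiment produces a second quantity that can be observed from outside, namely the magnetic field of the current. Geophysicists record it in the magnetometric resistivity method~\cite{EN}. As far as we know, it has remained open whether this field removes Tartar's ambiguity. We prove that it does, unless $\gamma$ has what we call a \emph{barrier}. The conductivities without a barrier form an open and dense set. Nothing beyond smoothness is assumed of the competing conductivity, and no analyticity or smallness is assumed of either. Some restriction on $\gamma$ is necessary, as spherically layered media show.

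The result also applies to Maxwell's equations, of which the direct current problem is the low-frequency limit~\cite{Las}. Global uniqueness for smooth Maxwell media is known for scalar coefficients~\cite{OPS,AdH}, and in various settings where the material tensors are proportional to one another~\cite{KLS,KSU}. Holman and Torega~\cite{HT} study boundary determination without proportionality. An anisotropic conductor with the permeability of the vacuum lies outside the scope of these global theorems, and it is the case treated here.

We use the theorem of~\cite{OAI,CFKU} as a black box, and our work begins with the diffeomorphism that it provides. Two of our steps have counterparts in those papers: a second-order condition for continuing solutions of a pair of equations, and a superlinear estimate obtained from moments and interpolation. There the two equations have the same principal part at the point of contact. Our argument depends on the conductivity operator being different from the Laplacian. The idea of spreading exponential bounds in the complex frequency, starting from a supporting plane, appears in the work of Dos Santos Ferreira et al.~\cite{DKSU} on the linearized problem.

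The rest of this introduction is informal. Section~\ref{s:unique} states the uniqueness theorems and reduces them to a statement about one point, which Section~\ref{s:local} proves. Section~\ref{s:maxwell} treats Maxwell's equations.

\subsection{Motivation}

Suppose that $\gamma$ is transformed by $\psi(x)=x+X(x)$. The current lines are carried along by $\psi$, and the electrodes notice nothing. The Biot--Savart law, however, refers to Euclidean geometry, which is not carried along. To first order in $X$, the exterior magnetic field is unchanged only if
\begin{equation}\label{e:linear}
\int_\Omega(\nabla v\times X)\cdot\gamma\nabla u\,dx=0
\qquad\text{whenever }\Delta v=0\text{ and }\dv(\gamma\nabla u)=0 .
\end{equation}
For constant $\gamma$ we may take $v=e^{\zeta\cdot x}$ and $u=e^{\theta\cdot x}$. The Fourier--Laplace transform of $X$ at $\zeta+\theta$ is then orthogonal to $\gamma\theta\times\zeta$. If $\gamma$ is scalar, this vector is orthogonal to $\zeta+\theta$, and gradient fields $X$ go undetected. Anisotropy tilts the vector and so brings the missing component into view.

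For variable $\gamma$ there are no exponential solutions $u$, but we still have the functions $v=e^{\zeta\cdot x}$. By duality, \eqref{e:linear} says that the equation $\dv(\gamma\nabla w)=\dv(\gamma(\nabla v\times X))$ has a compactly supported solution $w(x,\zeta)$, holomorphic in $\zeta$. We will show that $e^{-\zeta\cdot x}w$ grows very slowly in $\zeta$ when $x$ is near the edge of the support of $X$. Its Taylor coefficients in $\zeta$ then yield differential equations for $X$, and these force $X$ to vanish there.

\subsection{Isotropic planes}

The slow growth can be proved only if $\gamma$ is anisotropic within the plane that supports $\supp X$. Call a plane \emph{isotropic} for a positive definite matrix $\gamma$ if the quadratic form $\gamma^{-1}$, restricted to vectors parallel to the plane, is a multiple of the Euclidean one. These are the planes that cut the ellipsoid $v\cdot\gamma^{-1}v=1$ in circles.

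Isotropic planes are scarce. If $\gamma^{-1}$ has eigenvalues $\rho_1\geq\rho_2\geq\rho_3$, not all equal, with orthonormal eigenvectors $v_i$, their normals are the multiples of
\begin{equation}\label{e:normals}
\sqrt{\rho_1-\rho_2}\,v_1\pm\sqrt{\rho_2-\rho_3}\,v_3 .
\end{equation}
A change of variables can therefore remain hidden only if every supporting plane of its support is one of the one or two special planes at a point of contact.

\section{Uniqueness from electric and magnetic data}\label{s:unique}

After fixing notation in \S\ref{s:setup}, we state the main results, Theorems~\ref{t:main} and~\ref{t:generic}, in \S\ref{s:results}. In \S\ref{s:reduction} we introduce the family $w$ and isolate the local statement on which the theorems rest. The proofs are collected in \S\ref{s:proofs1}.

\subsection{Setup}\label{s:setup}

\subsubsection{Conductivities and data}

Let $\Omega\subset\RR^3$ be a bounded connected open set with smooth boundary, such that $\RR^3\setminus\Om$ is connected. Let $O$ be any nonempty open subset of $\RR^3\setminus\Om$. A \emph{conductivity} is a smooth map $\gamma$ from $\Om$ to the real symmetric positive definite $3\times3$ matrices. Dot products of complex vectors are bilinear.

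For $f\in C^\infty(\partial\Omega)$, let $u$ solve $\dv(\gamma\nabla u)=0$ with $u|_{\partial\Omega}=f$. Up to sign, the current is $J_\gamma f=\gamma\nabla u$. With $\mathbf N$ the outward normal, our data are
\begin{equation}
\Lambda_\gamma f=\mathbf N\cdot J_\gamma f\big|_{\partial\Omega},
\qquad
\mathcal M_\gamma f(x)=\curl\int_\Omega\frac{J_\gamma f(y)}{4\pi|x-y|}\,dy\quad(x\in O).
\end{equation}
The wires that feed the body add a known magnetic field, which we regard as subtracted. Two conductivities \emph{have the same data} if both operators agree.

\subsubsection{Barriers}

\begin{defn}
A \emph{barrier} for $\gamma$ is a nonempty compact set $S\subset\Om$ with the following property: for every unit vector $n$, the function $n\cdot x$ attains its minimum over $S$ at some point $x$ where $n^\perp$ is isotropic for $\gamma(x)$.
\end{defn}

\subsubsection{The anisotropic Calder\'on theorem}

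The metric $g=(\det\gamma)\gamma^{-1}$ satisfies $\sqrt{\det g}\,g^{-1}=\gamma$, so its Dirichlet energy is that of $\gamma$. We need the following special case of the full-boundary corollary in \cite[\S1.1]{OAI}; see also \cite[Corollary 1.2(i)]{CFKU}.

\begin{theorem}[\cite{OAI,CFKU}]\label{t:calderon}
Let $\gamma_1,\gamma_2$ be conductivities with metrics $g_1,g_2$. If $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$, there is a smooth diffeomorphism $\psi$ of $\Om$, fixing $\partial\Omega$ pointwise, with $g_1=\psi^*g_2$.
\end{theorem}

\subsection{Uniqueness}\label{s:results}

Our first theorem holds for arbitrary pairs of conductivities, and describes where they can differ.

\begin{theorem}\label{t:main}
If $\gamma_1$ and $\gamma_2$ have the same data, then either $\gamma_1=\gamma_2$ or $\supp(\gamma_1-\gamma_2)$ is a barrier for $\gamma_1$.
\end{theorem}

The second says that the latter alternative is exceptional.

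\begin{theorem}\label{t:generic}
The set $\mathcal G$ of conductivities without a barrier is open in the $C^0$ topology and dense in the $C^\infty$ topology. Each $\gamma\in\mathcal G$ is determined among all conductivities by $\Lambda_\gamma$ and $\mathcal M_\gamma$.
\end{theorem}

Membership in $\mathcal G$ is often easy to check. It suffices that one fixed plane be isotropic at no point of $\Om$. This holds, for instance, whenever $\gamma$ is uniformly close to a constant non-scalar matrix, however large its derivatives are. A point where $\gamma$ is scalar is itself a barrier. If $\gamma$ is already known in part of the body, however, Theorem~\ref{t:main} shows that only barriers in the closure of the unknown part matter.

We do not claim that every barrier leads to nonuniqueness. The next example shows that some do. It is a spherical form of a fact familiar in geophysics, that the magnetic field above a horizontally layered earth does not depend on the layering~\cite{EN}.

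\begin{example}
Suppose that $\Omega$ contains a shell $r_1\leq|x|\leq r_2$ on which $\gamma_1$ is invariant under rotations; elsewhere $\gamma_1$ is arbitrary. Let $\psi\neq\mathrm{id}$ be a radial diffeomorphism equal to the identity off the shell, and define $\gamma_2$ by $g_1=\psi^*g_2$. Then $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$, and $\gamma_1\neq\gamma_2$ by Lemma~\ref{l:hull} below.

The field $J=J_{\gamma_1}f-J_{\gamma_2}f$ is divergence-free and supported in the shell. On each sphere of the shell, the tangential part of either current is a constant multiple of a surface gradient. Hence $x\cdot\curl J=0$. The Biot--Savart field $\mathbf H$ of $J$ satisfies $\Delta(x\cdot\mathbf H)=-x\cdot\curl J=0$, so $x\cdot\mathbf H=0$ everywhere. For $|x|>r_2$ it is thus the gradient of a harmonic function independent of $|x|$, and therefore zero. So $\mathcal M_{\gamma_1}=\mathcal M_{\gamma_2}$ as well.
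\end{example}

\subsection{Reduction to an exposed point}\label{s:reduction}

The data enter the proof only through an orthogonality relation.

\begin{lemma}\label{l:orth}
If $\gamma_1,\gamma_2$ have the same data, then for every $f\in C^\infty(\partial\Omega)$,
\begin{equation}\label{e:orth}
\int_\Omega(J_{\gamma_1}f-J_{\gamma_2}f)\cdot A\,dx=0
\qquad\text{for all }A\in C^\infty(\Om;\CC^3)\text{ whose curl is a gradient.}
\end{equation}
\end{lemma}

From now on we assume only \eqref{e:orth} and $\gamma_1\neq\gamma_2$. Taking $A$ to be a gradient gives $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$, so Theorem~\ref{t:calderon} supplies $\psi$. Write $\gamma=\gamma_1$, extend it smoothly and positive definitely to $\RR^3$, and set $L=\dv\gamma\nabla$. Let $X(x)=\psi(x)-x$, extended by zero to a Lipschitz field on $\RR^3$, and let $X'$ be its Jacobian matrix. Let $K$ be the convex hull of $\supp X$, with support function $h_K$.

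\begin{lemma}\label{l:hull}
$K$ is also the convex hull of $\supp(\gamma_1-\gamma_2)$.
\end{lemma}

The harmonic exponentials are indexed by the cone $\cN=\{\zeta\in\CC^3:\zeta\cdot\zeta=0\}$. We always write $\nu=\re\zeta$. The exact replacement for the field $\zeta\times X$ that appears in \eqref{e:linear} is
\begin{equation}\label{e:F}
F(x,\zeta)=\int_0^1e^{s\zeta\cdot X}(I+sX')^{\mathsf T}(\zeta\times X)\,ds .
\end{equation}
Let $w(\cdot,\zeta)$ be the solution in $H^1_0(\Omega)$ of
\begin{equation}\label{e:w}
Lw=\dv\big(e^{\zeta\cdot x}\gamma F\big).
\end{equation}
It is an entire function of $\zeta$ with values in $C^\infty(\Om)$, and $w(\cdot,0)=0$. We extend it by zero outside $\Om$, and abbreviate $[w]=|w|+|\nabla_xw|$.

\begin{lemma}\label{l:w}
For $\zeta\in\cN$, the function $w(\cdot,\zeta)$ is of class $C^{1,1}$, solves \eqref{e:w} on $\RR^3$, and vanishes outside $K$. Moreover,
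\begin{equation}\label{e:apriori}
[w]\leq C(1+|\zeta|)^3e^{h_K(\nu)},
\qquad
|Lw|\leq C(1+|\zeta|)^2e^{\nu\cdot x+|\nu||X(x)|}.
\end{equation}
\end{lemma}

The following proposition is the core of the paper. It is proved in Section~\ref{s:local}.

\begin{proposition}\label{p:exposed}
Let $n$ be a unit vector. If $n\cdot x$ attains its minimum over $K$ at a single point $x_0$, then $n^\perp$ is isotropic for $\gamma(x_0)$.
\end{proposition}

\subsection{Proofs}\label{s:proofs1}

\begin{proof}[Proof of Lemma~\ref{l:orth}]
Extend $J=J_{\gamma_1}f-J_{\gamma_2}f$ by zero. Its normal trace vanishes, so it is divergence-free on $\RR^3$. Its Biot--Savart field $\mathbf H\in H^1_{\rm loc}$ therefore satisfies $\curl\mathbf H=J$ and $\dv\mathbf H=0$. On the connected set $\RR^3\setminus\Om$ the field is harmonic, and it vanishes on $O$. Hence it vanishes on that whole set, and $\mathbf H\in H^1_0(\Omega)$. If $\curl A=\nabla v$, then $\int J\cdot A=\int\mathbf H\cdot\nabla v=0$.
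\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:hull}]
Clearly $\gamma_1=\gamma_2$ off $\supp X$. Conversely, let $H$ be an open half-space disjoint from $\supp(\gamma_1-\gamma_2)$, and let $V$ be a component of $H\cap\Omega$. It reaches $\partial\Omega$ at a point of $H$. Near that point $\psi$ is an isometry of $g_1=g_2$ that fixes the boundary. It therefore fixes the normal geodesics, and is the identity there. At any point of $V$ where $\psi(x)=x$ and $\psi'(x)=I$, the map $\psi$ commutes with the exponential map, and so is the identity nearby. The set of such points is thus nonempty, open and closed in $V$. Hence $X=0$ on $H$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:w}]
Regard $A$ as a one-form, so that $\psi^*A=(\psi')^{\mathsf T}A\circ\psi$. Since $\psi$ is an isometry fixing the boundary, \eqref{e:orth} becomes
\begin{equation}\label{e:orth2}
\int_\Omega(\psi^*A-A)\cdot\gamma\nabla u\,dx=0
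\qquad\text{for all }u\in C^\infty(\Om)\text{ with }Lu=0 .
\end{equation}
Put $\psi_s(x)=x+sX(x)$. Differentiating $\psi_s^*A$ in $s$ and integrating gives
\begin{equation}\label{e:homotopy}
\psi^*A-A=\int_0^1(I+sX')^{\mathsf T}\big((\curl A)(\psi_s)\times X\big)\,ds+\nabla\int_0^1A(\psi_s)\cdot X\,ds .
\end{equation}
The last integral vanishes on $\partial\Omega$, so its gradient contributes nothing to \eqref{e:orth2}.

For $\zeta\in\cN$ the field $\nabla e^{\zeta\cdot x}$ is divergence-free on $\RR^3$, and so equals $\curl A$ for some $A$. It follows that $\int e^{\zeta\cdot x}F\cdot\gamma\nabla u=0$. Consequently
\[
\int_\Omega(\nabla w-e^{\zeta\cdot x}F)\cdot\gamma\nabla\varphi\,dx=0
\]
both when $L\varphi=0$ and when $\varphi|_{\partial\Omega}=0$, and hence for all $\varphi\in C^\infty(\Om)$. This is \eqref{e:w} on $\RR^3$. As $F=0$ on $\partial\Omega$, it also shows that $\nabla w=0$ there, so that $w\in C^{1,1}$. On the connected set $\RR^3\setminus K$ we have $Lw=0$, and $w=0$ near infinity. By unique continuation, $w=0$ outside $K$.

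The bijection $\psi$ fixes the complement of $\supp X$, so it maps $\supp X$ to itself. Hence $\psi_s(\supp X)\subset K$, and $e^{\zeta\cdot x}F$ has $C^2(\Om)$ norm at most $C(1+|\zeta|)^3e^{h_K(\nu)}$. Elliptic regularity gives the first bound in \eqref{e:apriori}. The second is read off from \eqref{e:F} and \eqref{e:w}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that $S=\supp(\gamma_1-\gamma_2)$ is not empty. The convex function $h_K$ is differentiable almost everywhere, so for almost every $n$ the minimum of $n\cdot x$ over $K$ is attained at a single point. That point lies in $S$ by Lemma~\ref{l:hull}, and $n^\perp$ is isotropic there by Proposition~\ref{p:exposed}. For the remaining $n$, approximate and use the compactness of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:generic}]
The uniqueness statement follows from Theorem~\ref{t:main}.

\paragraph{Openness}
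Let $\gamma_k\to\gamma$ uniformly, and let $S_k$ be a barrier for $\gamma_k$. Along a subsequence, $S_k$ tends to a nonempty compact set $S$ in the Hausdorff metric. For fixed $n$, the contact points in the definition of a barrier accumulate at a minimum point of $n\cdot x$ on $S$, and $n^\perp$ is isotropic for $\gamma$ there. Thus $S$ is a barrier for $\gamma$.

\paragraph{Density}
On matrices with three distinct eigenvalues, the unit normals given by \eqref{e:normals} are covered by countably many smooth local branches. Each branch is a submersion to the sphere $S^2$, because it commutes with small rotations. Composing a branch with $\gamma(x)$ gives a local unit vector field $\mathbf n(x)$. Put $\mathcal F=\mathbf n\cdot\curl\mathbf n$, and call $x$ \emph{exceptional} if, for some branch,
\begin{equation}\label{e:exceptional}
\mathcal F(x)=0,\qquad d\mathcal F(x)\big|_{\mathbf n(x)^\perp}=0 .
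\end{equation}
These equations define a submanifold of codimension three in the $2$-jets of $\mathbf n$, and hence in those of $\gamma$. Indeed, after a rotation $\mathbf n$ is proportional to $(p,q,1)$ with $p(x)=q(x)=0$. Then $\mathcal F$ is a positive multiple of $\partial_1q-\partial_2p+q\partial_3p-p\partial_3q$, and \eqref{e:exceptional} can be solved for $\partial_1q$, $\partial_1^2q$ and $\partial_1\partial_2q$.

Scalar matrices have codimension five, and matrices with exactly two distinct eigenvalues have codimension two. We apply Thom's jet transversality theorem~\cite{GG} on a neighborhood of $\Om$. It shows that a dense set of $\gamma$ have no scalar points, have a double eigenvalue only on a one-dimensional submanifold, and have countably many exceptional points. We claim that such $\gamma$ lie in $\mathcal G$.

Suppose that $S$ is a barrier. For almost every $n\in S^2$, the point $x(n)=\nabla h_S(n)$ is the only maximum point of $n\cdot x$ on $S$, so $n^\perp$ is isotropic there. The normals \eqref{e:normals} at points with a double eigenvalue form a null subset of $S^2$. Hence, for some branch, the set $T=\{n:\mathbf n(x(n))=n\}$ has positive measure.

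By Alexandrov's theorem in its gradient form~\cite{Roc}, $x(n)$ is differentiable at almost every $n$, relative to the set where it is defined. Its derivative $Q$ is a symmetric map of $n^\perp$ to itself. At density points of $T$ we may differentiate $\mathbf n(x(n))=n$, and obtain $\mathbf n'Q=I$ on $n^\perp$. So $Q$ is invertible and $\mathbf n'$ is symmetric on $n^\perp$. This means that $\mathcal F(x(n))=0$ for almost every $n\in T$. Differentiating once more at density points gives $d\mathcal F\circ Q=0$. Thus $x(n)$ is exceptional for almost every $n\in T$. Since $n=\mathbf n(x(n))$, there are only countably many such $n$, a contradiction.
\end{proof}

\section{Analysis at an exposed point}\label{s:local}

We now prove Proposition~\ref{p:exposed} by contradiction. Section~\ref{s:caps} deals with the possibility that $x_0\in\partial\Omega$, and \S\ref{s:max} gives a maximum principle in the variables $(x,\zeta)$ jointly. In \S\ref{s:growth} we use it to bound the growth of $w$ in $\zeta$, and in \S\ref{s:equations} we convert the bound into equations for $X$. The proofs follow in \S\ref{s:proofs2}.

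\paragraph{Notation}
After a rigid motion, $x_0=0$ and $n=e_3$. Thus $K\subset\{x_3\geq0\}$, and the caps $K\cap\{x_3\leq d\}$ shrink to $0\in\supp X$ as $d\downarrow0$. We assume throughout that the horizontal plane is \emph{not} isotropic for $\gamma_0=\gamma(0)$. Complete the square to write
\begin{equation}\label{e:schur}
\gamma_0=\Gamma+\ell\otimes\ell,\qquad \ell=\frac{\gamma_0e_3}{\sqrt{e_3\cdot\gamma_0e_3}},\qquad\Gamma e_3=0,\qquad \ell_3>0 .
\end{equation}
On the horizontal plane, $\Gamma$ is the inverse of the upper left block of $\gamma_0^{-1}$. Our assumption therefore says that $\Gamma$ has two \emph{distinct} positive eigenvalues.

\subsection{Functions on small caps}\label{s:caps}

\begin{lemma}\label{l:boundary}
The field $X|_{\Om}$ vanishes to infinite order at every point of $\partial\Omega$ where the tangent plane is not isotropic for $\gamma$.
\end{lemma}

Let $\mathcal A$ be the space of germs at $0$ of smooth functions on $\Om$ that vanish outside $K$. If $0\in\partial\Omega$ and the tangent plane there is horizontal, we also require them to vanish to infinite order on $\partial\Omega$. This space is closed under differentiation and under multiplication by smooth functions. It contains the components of $X$, by Lemma~\ref{l:boundary}, and it contains $w(\cdot,\zeta)$ for $\zeta\in\cN$, by Lemma~\ref{l:w} and elliptic regularity. For small $d>0$ put
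\[
\|f\|_d=\sup\{|f(x)|:x\in K\cap\Om,\ x_3\leq d\}.
\]

There is an open cone in $\{x_3<0\}$ such that each $f\in\mathcal A$, extended by zero, is smooth on a short piece of the cone placed at any point of $\Om$ near $0$. Indeed, the extension is itself smooth unless $0\in\partial\Omega$ and the tangent plane is not horizontal, and in that case we choose the cone to point into $\Omega$. The interpolation inequality between $C^0$ and $C^k$ on the truncated cone, with $k$ large, gives
\begin{equation}\label{e:interp}
\|\nabla f\|_d\leq C_{f,\alpha}\|f\|_d^{\alpha}\qquad(f\in\mathcal A,\ 0<\alpha<1),
\end{equation}
uniformly for small $d$. Since $X$ vanishes on the cone placed at $0$, we also have $X'(0)=0$. Integrating along vertical lines, we find
\begin{equation}\label{e:Xsmall}
|X(x)|\leq Cx_3\ \text{ on }K,\qquad\|X\|_d=o(d).
\end{equation}

\subsection{A weighted maximum principle}\label{s:max}

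The function $w$ satisfies two equations: \eqref{e:w} in $x$, and the Cauchy--Riemann equations on the complex surface $\cN\setminus0$. Used together, they allow weights that neither allows alone.

Let $\Psi(x,\zeta)$ be smooth and real near a point of $\RR^3\times(\cN\setminus0)$. Call $\theta\in\CC^3$ \emph{characteristic} at that point if
\[
\re\theta=\nabla_x\Psi,\qquad\theta\cdot\gamma(x)\theta=0 .
\]
Such $\theta$ form a compact set, and satisfy $|\theta|\leq C|\nabla_x\Psi|$. Put $Z=\gamma(x)\theta$. For $a\in\CC$ and $b\in\CC^3$ with $b\cdot\zeta=0$, define the Hermitian form
\begin{equation}\label{e:levi}
\mathcal L_\theta(a,b)=|a|^2\Big(Z\cdot\Psi_{xx}\bar Z+\tfrac12\re\,\theta\cdot\big((\bar Z\cdot\nabla)\gamma\big)\theta\Big)
+2\re\big(a\,Z\cdot\Psi_{x\zeta}b\big)+b\cdot\Psi_{\zeta\bar\zeta}\bar b .
\end{equation}
Here the $\zeta$ and $\bar\zeta$ derivatives are Wirtinger derivatives.

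\begin{defn}
$\Psi$ is \emph{admissible} at a point if, for every characteristic $\theta$ there, $\mathcal L_\theta$ takes a negative value.
\end{defn}

\begin{lemma}\label{l:max}
Let $\Psi$ be admissible at $p_0\in\RR^3\times(\cN\setminus0)$. For all sufficiently small neighborhoods $U'\Subset U$ of $p_0$, there are $C$, $\tau_0$ and an integer $N$ such that
\begin{equation}\label{e:max}
\sup_Ue^{-\tau\Psi}[v]\leq C\tau^N\Big(\sup_{U\setminus U'}e^{-\tau\Psi}[v]+\sup_Ue^{-\tau\Psi}|Lv|\Big)
\end{equation}
for all $\tau\geq\tau_0$ and all $v\in C^{1,1}(U)$ that are holomorphic in $\zeta$. If $\gamma$ and $\Psi$ depend smoothly on finitely many parameters, the same sets and constants serve for all nearby values of the parameters.
\end{lemma}

This follows from a Carleman estimate of standard type, proved in Appendix~\ref{s:carleman}.

\subsection{Growth in the complex frequency}\label{s:growth}

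As in the theory of entire functions~\cite{LG}, we measure the growth of $w$ by an \emph{indicator},
\[
\Phi(x,\zeta)=\limsup_{\tau\to\infty,\ (\tilde x,\tilde\zeta)\to(x,\zeta)}\tau^{-1}\log\,[w](\tilde x,\tau\tilde\zeta),
\qquad\zeta,\tilde\zeta\in\cN\setminus0 .
\]
It is upper semicontinuous and positively homogeneous of degree one in $\zeta$. By Lemma~\ref{l:w}, $\Phi\leq h_K(\nu)$, and $\Phi=-\infty$ for $x\notin K$. If $\Phi<\Psi$ on a compact set, with $\Psi$ continuous, then $[w](x,\tau\zeta)\leq e^{\tau(\Psi-c)}$ on that set for some $c>0$ and all large $\tau$.

The \emph{excess} over the growth of $e^{\zeta\cdot x}$ at height $r$ is
\[
E(r,\nu)=\max\big\{(\Phi(x,\zeta)-\nu\cdot x)_+:x_3=r,\ \re\zeta=\nu\big\},\qquad E(r,0)=0 .
\]
It too is upper semicontinuous. Our hypothesis on $\Gamma$ makes it small.

\begin{proposition}\label{p:excess}
As $r\downarrow0$ we have $E(r,\nu)=o(r)$, uniformly for $|\nu|=1$. For $r\leq0$ we have $E=0$.
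\end{proposition}

Call $\zeta\in\cN$ \emph{regular} if $\zeta\cdot\gamma_0\zeta\neq0$ and $\zeta\cdot\gamma_0^{-1}\zeta\neq0$. As $\gamma_0$ is not scalar, the regular vectors are dense in the irreducible cone $\cN$. Along the complex line through a regular vector, the bound on the excess improves to a quantitative one. Write
\[
t(x,\zeta)=e^{-\zeta\cdot x}w(x,\zeta).
\]

\begin{proposition}\label{p:type}
Let $\zeta$ be regular. There are $C$ and an integer $N$ such that, for all $z\in\CC$ and all $x\in\Om$ near $0$,
\begin{equation}\label{e:type}
|t(x,z\zeta)|\leq C(1+|z|)^N\exp\big(C|z|\,(|X(x)|+|X'(x)|)\big).
\end{equation}
\end{proposition}

\subsection{Approximate equations for the displacement}\label{s:equations}

Say that $f\in\mathcal A$ is \emph{negligible}, and write $f\approx0$, if $\|f\|_d=O(\|X\|_d^\alpha)$ as $d\downarrow0$ for every $\alpha\in(0,2)$. By \eqref{e:interp}, derivatives of negligible functions are negligible. So is any product of two components of $X$ or of its derivatives. A smooth multiple of a negligible function is also negligible.

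\begin{proposition}\label{p:equations}
Let $X_\times$ be the matrix of $v\mapsto X\times v$. Then
\begin{equation}\label{e:equations}
\gamma X_\times-X_\times\gamma\approx0,
\qquad
\dv\big(\gamma(b\times X)\big)\approx0\quad\text{for every }b\in\RR^3 .
\end{equation}
\end{proposition}

The first relation aligns $X$ with an eigenvector of $\gamma$. The second is then a transport equation for the one remaining component. Together they will give $X\approx0$, which is possible only if $X$ vanishes near $0$.

\subsection{Proofs}\label{s:proofs2}

\subsubsection{Flatness at the boundary (\S\ref{s:caps})}

\begin{proof}[Proof of Lemma~\ref{l:boundary}]
Let $\Sigma\subset\partial\Omega$ be the open set in question, and let $r$ be the distance to $\partial\Omega$. Suppose that $X=r^jY$ near $\Sigma$, with $Y$ smooth; this is true for $j=1$. By induction, it suffices to show that $Y(p)=0$ for each $p\in\Sigma$. In this proof only, we put $p$ at the origin with inner normal $e_3$, and use \eqref{e:schur} for $\gamma(p)$. Write $x'=(x_1,x_2)$.

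Fix a nonzero horizontal vector $k$. Let $\zeta=ik-|k|e_3$, and let $\theta=-ik+\theta_3e_3$ be the solution of $\theta\cdot\gamma(p)\theta=0$ with $\re\theta_3<0$. By \eqref{e:schur},
\begin{equation}\label{e:gt}
\gamma(p)\theta=-i\Gamma k-\sqrt{k\cdot\Gamma k}\;\ell .
\end{equation}
The roots $\theta_3$ and $\zeta_3$ are simple. We can therefore solve the eikonal and transport equations of $L$ and $\Delta$ in Taylor series in $r$, cut off near $p$, and remove the errors by solving Dirichlet problems. This standard construction gives solutions of $Lu=0$ and $\Delta\varphi=0$ of the form
\[
u=e^{\tau\phi_1}a_1+O(\tau^{-\infty}),\qquad\varphi=e^{\tau\phi_2}a_2+O(\tau^{-\infty})\qquad\text{in }C^\infty(\Om).
\]
The amplitudes are bounded in $C^\infty$, are supported close to $p$, and tend to $1$ at $p$. The phases have boundary values $-ik\cdot x-|x'|^2$ and $ik\cdot x-|x'|^2$, have gradients $\theta$ and $\zeta$ at $p$, and satisfy $\re\phi_i\leq-c(r+|x'|^2)$.

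The field $A=\curl(\varphi e_3)$ has $\curl A=\nabla\partial_3\varphi$, so \eqref{e:orth2} applies. At a cost $O(\tau^{-\infty})$ we may drop the remainder in $\varphi$, and then $A$ is supported close to $p$. We have $\psi_s'(p)=I+s\delta_{j1}Y(p)\otimes e_3$, and its determinant is positive for $0\leq s\leq1$ since it is so for $s=1$. Thus $\psi_s$ is a local diffeomorphism of $\Om$ at $p$. We may use \eqref{e:homotopy} near $p$, and its gradient term again contributes nothing.

Substitute $x'=\tau^{-1/2}y$ and $r=\varrho/\tau$, and multiply \eqref{e:orth2} by $\tau^{j-1}$. Since $X'(p)^{\mathsf T}(\zeta\times Y(p))=0$, dominated convergence gives, with $Y=Y(p)$,
\[
\zeta_3\,\gamma(p)\theta\cdot(\zeta\times Y)\int_{\RR^2}e^{-2|y|^2}dy\int_0^1\!\!\int_0^\infty\varrho^je^{-\varrho\lambda_s}\,d\varrho\,ds=0,
\qquad\lambda_s=-\theta_3-\zeta_3-s\delta_{j1}\zeta\cdot Y .
\]
Here $\re\lambda_s>0$. The double integral equals $1/(\lambda_0\lambda_1)$ if $j=1$, and $j!/\lambda_0^{j+1}$ otherwise. Hence $\det(\gamma(p)\theta,\zeta,Y)=0$ for every $k$.

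By \eqref{e:gt}, the imaginary part of this equation reads
\[
|k|\det(\Gamma k,e_3,Y)=\sqrt{k\cdot\Gamma k}\,\det(\ell,k,Y).
\]
The two determinants are linear forms in $k$ with the same kernel. If they were nonzero, they would be proportional, and $k\cdot\Gamma k/|k|^2$ would be constant. This is excluded, so they vanish and $Y=Y_3e_3$. The real part now reads $Y_3\det(\Gamma k,k,e_3)=0$. Choosing $k$ not to be an eigenvector of $\Gamma$, we get $Y=0$.
\end{proof}

\subsubsection{Growth (\S\ref{s:growth})}

\begin{proof}[Proof of Proposition~\ref{p:excess}]
We will show that the limiting slope of $E$ at $r=0$ is convex and satisfies a first-order equation, and then that it vanishes.

\paragraph{Touching from above}
Say that $\Psi$ \emph{touches} $\Phi$ at $p_0=(x,\zeta)$ if $\Phi\leq\Psi$ near $p_0$, with equality at $p_0$. We claim:
\begin{equation}\label{e:touch}
\text{if $\Psi$ touches $\Phi$ at $p_0$ and }\Phi(p_0)>\nu\cdot x+|\nu||X(x)|,\text{ then $\Psi$ is not admissible at $p_0$.}
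\end{equation}
Suppose otherwise. Adding $|p-p_0|^4$ to $\Psi$, we may assume that $\Phi<\Psi$ away from $p_0$. Apply \eqref{e:max} to $v=w(x,\tau\zeta)$, with $U$ small. The first term on the right is exponentially small, and by \eqref{e:apriori} so is the second. Hence $\Phi(p_0)<\Psi(p_0)$, a contradiction.

\paragraph{A linear bound}
Let $\phi(r)=\beta(1-e^{-\lambda r})$, with $\beta,\lambda>0$ to be chosen. Let $c$ be the maximum of $\Phi-\nu\cdot x-\phi(x_3)$ over $x\in K$ and $|\nu|=1$, and suppose that $c>0$. By homogeneity, $\Psi=\nu\cdot x+|\nu|(\phi(x_3)+c)$ touches $\Phi$ at a maximum point. There $\re\theta=\nu+me_3$, where $m=\phi'(x_3)$. If $m$ is large, then $|Z_3|\geq c_1m$ and $|\theta|\leq C_1m$, so
\[
\mathcal L_\theta(1,0)\leq-\lambda c_1^2m^3+C_2m^3 ,
\]
with constants depending only on $\gamma$. Fix $\lambda>C_2/c_1^2$. Then take $\beta$ so large that, on $K$, the number $m$ is large and $\phi(x_3)\geq|X(x)|$; this is possible by \eqref{e:Xsmall}. Now $\Psi$ is admissible, contrary to \eqref{e:touch}. Hence $c\leq0$, which gives
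\begin{equation}\label{e:linearbound}
0\leq E(r,\nu)\leq Cr_+|\nu| .
\end{equation}
Also, since $\Phi\leq h_K(\nu)$ and $h_K(-e_3)=0$,
\begin{equation}\label{e:seed}
E(r,-e_3)\leq r\qquad(r>0).
\end{equation}

\paragraph{Convexity}
Fix $x$. The function $\Phi(x,\cdot)$ is the decreasing limit, as $\eps\downarrow0$, of the upper semicontinuous regularizations of
\[
\sup\big\{\tau^{-1}\log\,[w](\tilde x,\tau\,\cdot):\tau>1/\eps,\ |\tilde x-x|<\eps\big\}.
\]
Hence $f=(\Phi(x,\cdot)-\nu\cdot x)_+$ is plurisubharmonic on $\cN\setminus0$. We claim that $\hat f(\nu)=\max\{f(\zeta):\re\zeta=\nu\}$ is convex.

Let $\chi$ be smooth and homogeneous of degree one, and let it touch $\hat f$ at $\nu_0\neq0$. Then $\chi(\re\zeta)$ touches $f$ at some $\zeta_0$ with real part $\nu_0$. Therefore $b\cdot\chi''\bar b\geq0$ whenever $b\cdot\zeta_0=0$. Any real vector $e$ can be corrected to such a $b$ by adding a complex multiple of $\nu_0$, because $\nu_0\cdot\zeta_0=|\nu_0|^2\neq0$. By homogeneity $\chi''\nu_0=0$, so $e\cdot\chi''e\geq0$. Thus $\chi''(\nu_0)$ is positive semidefinite.

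This implies convexity by a familiar argument (cf.~\cite{ALL}). Take affine coordinates $(p,q)$ on a plane not passing through the origin. If $\hat f$ is not convex on the line $q=0$, we may arrange that an affine function $l$ exceeds $\hat f$ at $(0,0)$ and $(1,0)$, but is less than $\hat f$ somewhere between them. For small $\eps$ and large $\beta$, the maximum of $\hat f-(l-\eps p^2+\beta q^2)$ over $[0,1]\times[-1,1]$ is then attained in the interior. After adding a constant and extending homogeneously, we obtain a touching function that is not convex, which is impossible. So $\hat f$ is subadditive on linearly independent pairs. Being homogeneous and nonnegative, it is convex on $\RR^3$.

It follows that each $E(r,\cdot)$ is convex. By \eqref{e:linearbound}, the functions $E(r,\cdot)/r$ are uniformly Lipschitz. Hence
\[
\sigma(\nu)=\limsup_{r\downarrow0}E(r,\nu)/r
\]
is convex, nonnegative and homogeneous of degree one, and it suffices to show that $\sigma=0$.

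\paragraph{An equation for $\sigma$}
Put $\mu(\nu)=\nu+\sigma(\nu)e_3$. We claim that
\begin{equation}\label{e:kappa}
\kappa(\nu)=\frac{\mu\cdot\gamma_0\mu}{|\nu|^2}\quad\text{is locally constant on }\{\sigma>0\}.
\end{equation}
Since $\kappa$ is locally Lipschitz, Alexandrov's theorem reduces this to showing that $\nabla\kappa(\nu_0)=0$ whenever $\sigma(\nu_0)>0$ and $\sigma$ has a second-order expansion at $\nu_0$. Let $y=\nabla\sigma(\nu_0)$, so that $\sigma(\nu_0)=y\cdot\nu_0$. For large $\beta$, the function $\chi(\nu)=y\cdot\nu+\beta|\nu-\nu_0|^2$ exceeds $\sigma$ on a small closed ball $B$ about $\nu_0$, except at $\nu_0$ itself.

Choose $r_j\downarrow0$ with $E(r_j,\nu_0)/r_j\to\sigma(\nu_0)$, and fix $\eps\in(0,1)$. Let $c_j$ be the maximum of
\[
E(r,\nu)/r-\chi(\nu)-\eps(r/r_j-1)^2\qquad\text{over }[r_j/2,2r_j]\times B .
\]
By the definition of $\sigma$ and the uniform Lipschitz bound, $c_j\to0$, and the maximum points $(r,\nu)$ satisfy $r/r_j\to1$ and $\nu\to\nu_0$. For large $j$, therefore,
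\[
\Psi_j=\nu\cdot x+x_3\big(\chi(\nu)+c_j+\eps(x_3/r_j-1)^2\big)
\]
touches $\Phi$ at a point $(x_j,\zeta_j)$ with $x_j\in K$. There $\Phi-\nu\cdot x$ is asymptotic to $r_j\sigma(\nu_0)$, while $|X|=o(r_j)$ by \eqref{e:Xsmall}. By \eqref{e:touch}, the form $\mathcal L_{\theta_j}$ is positive semidefinite for some characteristic $\theta_j$. Note that $x_j\to0$ and $\re\theta_j\to\mu(\nu_0)$.

The diagonal terms of \eqref{e:levi} satisfy $\mathcal L_{\theta_j}(1,0)\leq C(1+\eps/r_j)$ and $\mathcal L_{\theta_j}(0,b)\leq Cr_j|b|^2$, with $C$ independent of $j$ and $\eps$. In the mixed term, $Z\cdot\Psi_{x\zeta}b=\frac12(Z+Z_3\nabla\chi)\cdot b$. The Cauchy--Schwarz inequality for a semidefinite form gives
\[
|(Z+Z_3\nabla\chi)\cdot b|^2\leq C(r_j+\eps)|b|^2\qquad\text{whenever }b\cdot\zeta_j=0 .
\]
Let $j\to\infty$ and then $\eps\to0$, along subsequences. We obtain $\zeta\in\cN$, $\theta\in\CC^3$ and $c\in\CC$ such that, with $Z=\gamma_0\theta$ and $\mu=\mu(\nu_0)$,
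\[
\re\zeta=\nu_0,\qquad\re\theta=\mu,\qquad\theta\cdot\gamma_0\theta=0,\qquad Z+Z_3y=c\zeta .
\]
The dot product of the last equation with $\nu_0$ is $Z\cdot\mu=c|\nu_0|^2$. The third equation gives $\im\theta\cdot\gamma_0\mu=0$, so $c=\kappa(\nu_0)$, which is real. Taking real parts in the last equation, we find
\[
\gamma_0\mu+(e_3\cdot\gamma_0\mu)\,y=\kappa(\nu_0)\,\nu_0 .
\]
The left side is half the gradient of $\mu\cdot\gamma_0\mu$ at $\nu_0$. Hence $\nabla\kappa(\nu_0)=0$, which proves \eqref{e:kappa}.

\paragraph{Vanishing of $\sigma$}
Suppose that $\sigma\neq0$. Then $\sigma$ dominates a nonzero linear form, so some component $V$ of $\{\sigma>0\}$ contains an open half-space bounded by a plane through the origin. Let $\kappa$ be the constant value of \eqref{e:kappa} on $V$. The function
\[
\rho(\nu)=\ell\cdot\mu(\nu)=\ell\cdot\nu+\ell_3\sigma(\nu)
\]
is convex, and by \eqref{e:schur} it satisfies $\rho^2=q$ on $V$, where $q(\nu)=\kappa|\nu|^2-\nu\cdot\Gamma\nu$.

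The quadratic form $q$ is nonnegative on a half-space, and hence everywhere. So $\kappa$ is at least the larger eigenvalue of $\Gamma$. \emph{Because the two positive eigenvalues of $\Gamma$ are distinct}, $q$ has rank at least two. Its zeros thus lie on a line, which cannot disconnect $V$. Therefore $\rho=\pm\sqrt q$ on $V$ with a fixed sign. The function $-\sqrt q$ is not convex on any open set, so $\rho=\sqrt q$ on $V$.

It follows that $V$ is contained in $V'=\{\sqrt q>\ell\cdot\nu\}$, and by continuity it is relatively closed in $V'$. The complement of $V'$ is a closed convex cone containing no plane, so $V'$ is connected. Hence $V=V'$. This set contains $-e_3$, and so $\rho(-e_3)=\sqrt\kappa>0$. But $\rho(-e_3)=\ell_3(\sigma(-e_3)-1)\leq0$ by \eqref{e:seed}. This contradiction shows that $\sigma=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:type}]
Fix a point $\eta_0$ on the circle $\{z\zeta:|z|=1\}$. In this proof we use $\eta\in\cN$ as the frequency variable, with $\nu=\re\eta$.

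For the constant conductivity $\gamma_0$ and the weight $\nu\cdot x$, the form \eqref{e:levi} is $\re(aZ\cdot b)$. At $(0,\eta_0)$ it takes negative values unless $Z=c\eta_0$ for some $c$. In that case $c\neq0$, since $\theta\neq0$, and $0=\theta\cdot\gamma_0\theta=c^2\eta_0\cdot\gamma_0^{-1}\eta_0$. This contradicts regularity. So the weight is admissible.

For a small fixed $\delta>0$, we may therefore apply Lemma~\ref{l:max} to the conductivities $\gamma(Rx)$ and the weights
\[
\Psi=\nu\cdot x+\delta\big(|x-y|^2+|\eta-\eta_1|^2\big).
\]
The sets $U'\Subset U$ and the constants are the same for all parameters $(R,y,\eta_1)$ near $(0,0,\eta_0)$. For such parameters $\Psi\geq\nu\cdot x+2c$ on $U\setminus U'$, with $c>0$ fixed. We apply \eqref{e:max} to
\[
v(x,\eta)=w(Rx,\tau\eta/R).
\]

By Proposition~\ref{p:excess}, we can fix $R>0$ so small that $\Phi(Rx,\eta)/R\leq\nu\cdot x+c$ on $\overline U$. The first supremum on the right of \eqref{e:max} is then bounded for large $\tau$, uniformly in $y$ and $\eta_1$. By \eqref{e:apriori}, the second is at most $C\tau^2e^{\tau m(y)}$, where
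\[
m(y)=\sup_{(x,\eta)\in U}\big(|\nu|R^{-1}|X(Rx)|-\delta|x-y|^2\big).
\]
Suppose that $Ry\in\Om$. Taylor's formula for a smooth extension of $X|_{\Om}$ gives
\[
R^{-1}|X(Rx)|\leq R^{-1}|X(Ry)|+|X'(Ry)|\,|x-y|+C_0R|x-y|^2,
\]
with $C_0$ independent of $R$. If $R$ was chosen small enough, the last term is absorbed by $\delta|x-y|^2$. Then $m(y)\leq C(|X(Ry)|+|X'(Ry)|)$.

At the point $(y,\eta_1)$ we have $e^{-\tau\Psi}|v|=|t(Ry,\tau\eta_1/R)|$. Cover the circle by finitely many arcs of such $\eta_1$. This proves \eqref{e:type} for large $|z|$, and for bounded $z$ it is trivial.
\end{proof}

\subsubsection{Vanishing of the displacement (\S\ref{s:equations})}

\begin{proof}[Proof of Proposition~\ref{p:equations}]
Fix a regular $\zeta$ and expand
\[
t(x,z\zeta)=\sum_{m\geq1}z^mt_m(x),\qquad F(x,z\zeta)=\sum_{m\geq1}z^mF_m(x),
\]
with $t_m=0$ and $F_m=0$ for $m\leq0$. The coefficients lie in $\mathcal A$. By \eqref{e:F},
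\[
F_1\approx\zeta\times X,\qquad F_m\approx0\quad(m\geq2).
\]
Let $\varrho=|X|+|X'|$, which is at most $1$ near $0$. Cauchy's estimate on the circle $|z|=1/\varrho(x)$, or on arbitrarily large circles if $\varrho(x)=0$, turns \eqref{e:type} into $|t_m|\leq C\varrho^{m-N}$ for $m>N$. By \eqref{e:interp}, $t_m\approx0$ for $m\geq N+2$.

Comparing powers of $z$ in \eqref{e:w} gives
\begin{equation}\label{e:recursion}
(\zeta\cdot\gamma\zeta)\,t_{m-2}+\big(2\gamma\zeta\cdot\nabla+\dv(\gamma\zeta)\big)t_{m-1}+Lt_m=\dv(\gamma F_m)+\zeta\cdot\gamma F_{m-1}.
\end{equation}
For $m\geq3$ the right side is negligible, and $\zeta\cdot\gamma\zeta\neq0$ near $0$. Descending induction shows that every $t_m$ is negligible. The cases $m=1$ and $m=2$ of \eqref{e:recursion} now read
\[
\dv\big(\gamma(\zeta\times X)\big)\approx0,
\qquad
\zeta\cdot(\gamma X_\times-X_\times\gamma)\zeta=-2\,\zeta\cdot\gamma(\zeta\times X)\approx0 .
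\]
Finitely many regular $\zeta$ span $\CC^3$, and finitely many of the tensors $\zeta\otimes\zeta$ span the trace-free symmetric matrices. Since $\gamma X_\times-X_\times\gamma$ is symmetric and trace-free, \eqref{e:equations} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:exposed}]
The matrix $\gamma_0$ has a simple eigenvalue whose eigenvector is not vertical. This is clear if all three eigenvalues are distinct. If only two are, the eigenvector of the simple one is normal to an isotropic plane, and so is not vertical. Continue this eigenvalue and its unit eigenvector to smooth functions $\lambda(x)$ and $e(x)$ near $0$.

By \eqref{e:equations},
\[
(\gamma-\lambda)(X\times e)=(\gamma X_\times-X_\times\gamma)e\approx0 .
\]
As $\gamma-\lambda$ is invertible on $e^\perp$, we get $X\times e\approx0$. Thus $X\approx fe$, where $f=X\cdot e$.

As $b$ ranges over $\RR^3$, the vector $\gamma_0(b\times e(0))$ ranges over $e(0)^\perp$, which is not horizontal. Choose $b$ so that the field $W=\gamma(b\times e)$ has $W_3(0)>0$. The second relation in \eqref{e:equations} becomes
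\[
W\cdot\nabla f+(\dv W)f\approx0 .
\]
Start at a point of $K\cap\Om$ with $x_3\leq d$, where $d$ is small, and follow $-W$. The height decreases, and in time $O(d)$ the curve reaches $\{x_3=0\}$ or $\partial\Omega$. On both sets $f=0$. Integrating along the curve gives $f\approx0$, and hence $X\approx0$.

In particular $\|X\|_d\leq C\|X\|_d^{3/2}$. Since $\|X\|_d\to0$, this forces $\|X\|_d=0$ for some $d>0$. So $X$ vanishes near $0$, although $0\in\supp X$. The horizontal plane must therefore have been isotropic for $\gamma(0)$.
\end{proof}

\section{Connecting direct currents to Maxwell's equations}\label{s:maxwell}

We close by carrying the results over to time-harmonic fields in a nonmagnetic conductor. Normalize the constant permeability to $1$. Let the permittivity $\epsilon$ be any bounded real symmetric matrix function; the choice $\epsilon=0$ gives the eddy current model. At frequency $\omega>0$ the electric field satisfies
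\begin{equation}\label{e:maxwell}
\curl\curl\mathbf E=i\omega(\gamma-i\omega\epsilon)\mathbf E\qquad\text{in }\Omega .
\end{equation}
Since $\gamma$ is positive definite, the Lax--Milgram theorem gives a unique solution in $H(\curl)$ with prescribed tangential trace. The solution depends analytically on $\omega\in(0,\infty)$. The \emph{admittance map} sends $\mathbf N\times\mathbf E$ to $(i\omega)^{-1}\mathbf N\times\curl\mathbf E$.

\begin{corollary}
Suppose that $(\gamma_1,\epsilon_1)$ and $(\gamma_2,\epsilon_2)$ have the same admittance map for all $\omega$ in a nonempty open interval. Then either $\gamma_1=\gamma_2$ or $\supp(\gamma_1-\gamma_2)$ is a barrier for $\gamma_1$. In particular, $\gamma_1=\gamma_2$ whenever $\gamma_1\in\mathcal G$.
\end{corollary}

\begin{proof}
It suffices to verify \eqref{e:orth}. By analyticity, the maps agree for all $\omega>0$. Given $f$, let $u_j$ be the static potential for $\gamma_j$. The fields $\nabla u_1$ and $\nabla u_2$ have the same tangential trace. Let $\mathbf E_j=\nabla u_j+\mathbf e_j$ solve \eqref{e:maxwell} with this trace.

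Test the equation with $\overline{\mathbf e_j}$. As $\omega\to0$, the imaginary part shows that $\mathbf e_j$ is bounded in $L^2$, and the real part then shows that $\|\curl\mathbf e_j\|^2_{L^2}=O(\omega)$. Any weak limit of $\mathbf e_j$, extended by zero, is thus curl-free on $\RR^3$. As the exterior is connected, the limit is $\nabla\varphi$ for some $\varphi\in H^1_0(\Omega)$. Test \eqref{e:maxwell} with $\nabla\bar\varphi$, divide by $\omega$, and pass to the limit. This gives $\int\gamma_j\nabla\varphi\cdot\nabla\bar\varphi=0$. Hence $\mathbf E_j\to\nabla u_j$ weakly.

If $\curl A$ is a gradient, then $\curl\curl A=0$. Since $\mathbf E_1$ and $\mathbf E_2$ have the same Cauchy data, Green's formula gives
\[
\int_\Omega\big((\gamma_1-i\omega\epsilon_1)\mathbf E_1-(\gamma_2-i\omega\epsilon_2)\mathbf E_2\big)\cdot A\,dx=0 .
\]
Letting $\omega\to0$, we obtain \eqref{e:orth}.
\end{proof}

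\appendix

\section{A Carleman estimate with holomorphic parameters}\label{s:carleman}

We prove Lemma~\ref{l:max} by H\"ormander's commutator method~\cite[Chapter 28]{Hor}, using the semiclassical calculus of~\cite[Chapter 4]{Zw}. The only variation is that the operator to which the method is applied changes from one characteristic point to another.

Take holomorphic coordinates $\lambda\in\CC^2$ on $\cN\setminus0$, and put $h=1/\tau$. The question is local, so we may assume that $\gamma$ and $\Psi$ are defined globally, with bounded derivatives. Set
\[
P=h^2e^{-\Psi/h}Le^{\Psi/h},\qquad B_j=h\partial_{\bar\lambda_j}+\Psi_{\bar\lambda_j}\quad(j=1,2).
\]
We first show that, for small $h$ and for $\varphi$ supported in a small neighborhood of $p_0$,
\begin{equation}\label{e:carleman}
h^{1/2}\|\varphi\|\leq C\big(\|P\varphi\|+\|B_1\varphi\|+\|B_2\varphi\|\big),
\end{equation}
where the norms are those of $L^2$. Write $\mathcal E$ for the sum in parentheses.

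\paragraph{Characteristic points}
Let $\xi$ and $\eta$ be the variables dual to $x$ and $\lambda$. The principal symbol of $P$ is $\theta\cdot\gamma\theta$, with $\theta=\nabla_x\Psi+i\xi$. The common zeros of the three principal symbols over $p_0$ form a compact set $\mathcal Z$, parametrized by the characteristic $\theta$.

For constants $a\in\CC$ and $b\in\CC^2$, let $B=\bar b_1B_1+\bar b_2B_2$ and $Q=\frac a2P+B$. The operators $\Theta_k=h\partial_k+\Psi_{x_k}$ satisfy $[\Theta_k^*,\Theta_l]=-2h\Psi_{x_kx_l}$. At the level of principal symbols, we find
\begin{align*}
h^{-1}[P^*,P]&=-8\,Z\cdot\Psi_{xx}\bar Z-4\re\,\theta\cdot\big((\bar Z\cdot\nabla)\gamma\big)\theta,\\
h^{-1}[B^*,P]&=-4\,Z\cdot\Psi_{x\lambda}b,\\
h^{-1}[B^*,B]&=-2\,b\cdot\Psi_{\lambda\bar\lambda}\bar b .
\end{align*}
Identifying $b$ with a tangent vector to $\cN$, we see that $h^{-1}[Q^*,Q]$ has principal symbol $-2\mathcal L_\theta(a,b)$. By admissibility, each point of $\mathcal Z$ has a neighborhood on which this symbol is positive for some choice of $(a,b)$.

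Choose finitely many phase space cutoffs $\chi_k$, compactly supported in such neighborhoods, whose sum is $1$ near $\mathcal Z$. We use the same letters for their quantizations, and write $Q_k$ for the corresponding operators. The inequality $\|Qu\|^2\geq\langle[Q^*,Q]u,u\rangle$ and G\aa rding's inequality give
\[
ch\|\chi_k\varphi\|^2\leq\|Q_k\chi_k\varphi\|^2+Ch^2\|\varphi\|^2\leq C\mathcal E^2+Ch^2\|\varphi\|^2 .
\]

\paragraph{Elliptic points}
Let $\chi_0=1-\sum_k\chi_k$ and $m=1+|\xi|^2+|\eta|$. The symbols of $P,B_1,B_2$ lie in the class $S(m)$. Over a small neighborhood of $p_0$, the sum of the squared moduli of their principal symbols is at least $cm^2$ on $\supp\chi_0$. Dividing the conjugate symbols by this sum, we obtain a left parametrix there with symbols in $S(m^{-1})$. Hence $\|\chi_0\varphi\|\leq C\mathcal E+Ch\|\varphi\|$.

Adding these estimates and absorbing the error terms proves \eqref{e:carleman}. All the symbol conditions used are open, so the estimate is uniform under small changes of parameters. By mollification it holds for compactly supported $\varphi\in C^{1,1}$.

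\paragraph{Pointwise bounds}
Choose $\chi\in C_c^\infty(U)$ equal to $1$ near $\overline{U'}$, and apply \eqref{e:carleman} to $\varphi=e^{-\tau\Psi}\chi v$. We have $L(\chi v)=\chi Lv+[L,\chi]v$ and $\bar\partial(\chi v)=v\,\bar\partial\chi$, and the derivatives of $\chi$ are supported in $U\setminus U'$. Hence $\|e^{-\tau\Psi}\chi v\|$ is bounded by the right side of \eqref{e:max}.

On a ball of radius $1/\tau$ about a point of $U'$, the weight $e^{-\tau\Psi}$ varies by a bounded factor. On such balls we apply the mean value inequality in $\lambda$, and the interior $C^1$ estimate for $L$ with a bounded right side. They bound $e^{-\tau\Psi}[v]$ on $U'$ by a fixed power of $\tau$ times $\|e^{-\tau\Psi}\chi v\|+\sup_Ue^{-\tau\Psi}|Lv|$. This proves \eqref{e:max}.\qed

\end{document}
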